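# Slow mixing of Ising Glauber dynamics is monotone in the couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres conjectured that the relaxation time of heat-bath Glauber dynamics for the ferromagnetic Ising model increases with every coupling. We prove this on every graph up to a factor O(log n) in the exponent. For graphs with O(n) edges, we prove that exponentially slow mixing persists at all lower temperatures and on all supergraphs. The proof characterizes slow mixing by an equilibrium property of the random-cluster model. We also prove the conjecture exactly for trees, and on all graphs for the worst-case external field. Finally, we disprove the stronger total-variation version asked about by Levin, Peres and Wilmer.

## 1. Introduction

Let V be a set of n ≥ 2 vertices, with a coupling $J_{xy}\ge0$ for each pair. The Ising measure on $\{\pm1\}^V$ is
$$\mu_J(\sigma)\propto\exp\Big(\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y\Big).$$
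Let $P_x$ be conditional expectation given all spins except $\sigma_x$. Heat-bath dynamics has generator $\sum_x(P_x-I)$. Its Dirichlet form and relaxation time are
$$\mathcal E(f)=\sum_x\mu_J\big((f-P_xf)^2\big),\qquad T(J)=\sup_{f\ \rm nonconstant}\frac{\operatorname{Var}f}{\mathcal E(f)}.$$
We write $T(G,\beta)$ when $J=\beta$ on the edges of a graph $G$ and $J=0$ elsewhere.

**Peres's conjecture** [N; LPW; Si, Question 2.3] states that $J\le J'$ implies $T(J)\le T(J')$. Levin, Peres and Wilmer [LPW] also ask whether
$$\bar d(t)=\max_{\sigma,\tau}\|P^t(\sigma,\cdot)-P^t(\tau,\cdot)\|_{TV}$$
increases with the couplings at each fixed time $t$.

### Previous results

Nacu [N] proved the conjecture for cycles and paths. Kargin [K] proved monotonicity in temperature for the complete graph with equal couplings. Ding and Peres [DP] proved a universal lower bound on the mixing time, which corresponds to comparison with $J=0$. Shirai [Sh] showed that a spin expectation started from all plus need not be monotone.

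For general graphs, the only comparison I know is the elementary bound $T(J)\le e^{2\sum_e(J'_e-J_e)}T(J')$. It leaves open whether a sequence of bounded-degree graphs can mix exponentially slowly at one temperature and rapidly at a lower one.

### New results

Put
$$d_x=\sum_yJ_{xy},\qquad w(C)=\sum_{x\in C}d_x,\qquad \Delta=\max_xd_x,\qquad W=w(V).$$
We call $w(C)$ the *weight* of $C$. These quantities, and $n$, always refer to the smaller system $J$. We write $J\le J'$ if $J'$ is a ferromagnet on a finite set $V'\supseteq V$ and $J_{xy}\le J'_{xy}$ for $x,y\in V$.

**Theorem 1.** There is an absolute constant $c$ with the following property. If $J\le J'$ and $k=\log(nT(J'))+\Delta$, then
$$\log T(J)\le c\,k\log(2+W/k)\le c\,k\log(2+n).$$

For unweighted graphs at a fixed temperature, no degree assumption is needed.

**Corollary 2.** Let $G$ have $n$ vertices and $m$ edges. Let $G'$ be any finite graph containing $G$, and let $0<\beta\le\beta'$. With $k_0=\log(nT(G',\beta'))$,
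$$\log T(G,\beta)\le c_\beta\,k_0\log(2+m/k_0).$$
In particular, $T(G,\beta)\le\big(nT(G',\beta')\big)^{c'_\beta\log n}$. The constants depend only on $\beta$.

For any sequence of $n$-vertex graphs $G_n$, this has three consequences.

* If $G_n$ has $O(n)$ edges and $T(G_n,\beta)\ge e^{\Omega(n)}$, then $T(G_n',\beta')\ge e^{\Omega(n)}$ for all $\beta'\ge\beta$ and $G_n'\supseteq G_n$. Thus every sparse graph sequence has a single threshold in $[0,\infty]$ for exponentially slow mixing.
* The exponent $\limsup_n\log\log(nT(G_n,\beta))/\log n$ is nondecreasing in $\beta$.
* Quasi-polynomial relaxation passes to all higher temperatures and all subgraphs.

These consequences also hold for the mixing time, because $T\log2\le t_{\rm mix}\le T\log(4/\min\mu)$.

Theorem 1 comes from a static criterion. For $A\subseteq V$, let $E_A$ be the set of pairs $e\subseteq A$ with $J_e>0$, and put $p_e=1-e^{-2J_e}$. The random-cluster measure on subsets $\omega\subseteq E_A$ is
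$$\varphi_A(\omega)\propto2^{\mathrm{cl}(\omega)}\prod_{e\in\omega}p_e\prod_{e\notin\omega}(1-p_e).$$
Here $\mathrm{cl}(\omega)$ counts the *clusters*, that is, the vertex sets of the components of $(A,\omega)$. Let $N_s$ be the number of clusters of weight at least $s$, and define
$$u=u(J)=\min_{A\subseteq V,\ s>\Delta}\varphi_A(N_s\ne1).$$
The empty configuration shows that $0<u\le1$. The quantity $u$ is small when some induced subsystem almost always has exactly one heavy cluster.

**Theorem 3.**

(a) For every $J'\ge J$, we have $T(J')\ge\big(25\,n\,e^{2\Delta}\,u(J)\big)^{-1}$.

(b) For every $\kappa\ge\log(n/u(J))+\Delta$, we have $\log T(J)\le c\,\kappa\log(2+W/\kappa)$, with $c$ absolute.

We also obtain three results with no loss. Let $T(J,h)$ be the relaxation time after $\mu_J$ is tilted by $\exp(\sum_xh_x\sigma_x)$.

**Theorem 4.**

(a) $T(J)$ is nondecreasing in the coupling of every bridge. Hence Peres's conjecture holds for all forests.

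(b) On every graph, $T^*(J)=\sup_{h\in\mathbb R^V}T(J,h)$ is nondecreasing in every coupling.

(c) $\bar d(t)$ is not monotone in the couplings, in either discrete or continuous time.

The exact zero-field conjecture on general graphs is not proved here. Nor do we show that polynomial relaxation implies polynomial relaxation at higher temperatures: our bound in that case is $n^{O(\log n)}$.

### The idea

The strategy resembles that of Spohn and Zhizhina's study of the chain with unbounded random couplings [SZ]. They show that a local pattern of very strong bonds forces a slow mode, whatever the other couplings are. Conversely, removing the strong bonds leaves a system with no such slow mode.

We apply a two-sided argument to the random-cluster configuration, viewed as a random environment of infinitely strong bonds. The pattern here is a unique heavy cluster. Section 3 shows that it forces a slow mode in every larger ferromagnet. Section 4 removes clusters at random and shows that, without the pattern, relaxation is fast. The arguments of [SZ] use one-dimensional Jacobi-matrix tools.

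## 2. Preliminaries

We use the following standard facts [G, Chapters 1–3]. They also hold on multigraphs.

**(F1) Edwards–Sokal coupling.** There is a coupling $\mathbf P_A$ of the Ising measure on $A$ with $\varphi_A$. Given $\omega$, the clusters carry independent uniform signs. Given $\sigma$, edges with equal endpoint spins are open independently with probabilities $p_e$, and all other edges are closed.

**(F2) Markov property.** Condition on the spins outside a subset $A'$ and on all edges not inside $A'$. If no open edge leaves $A'$, the configuration in $A'$ has law $\mathbf P_{A'}$.

**(F3) Monotonicity.** The random-cluster measure conditioned on the states of some edges is stochastically increasing in those states. Hence conditioning further edges to be closed lowers it. Given the states of any other edges, $e$ is open with probability at most $p_e$.

We also use the FKG inequality for $\mu_J$ and the Efron–Stein inequality. The latter says that if $X$ is a function of independent variables, and $X^i$ does not depend on the $i$-th variable, then $\operatorname{Var}X\le\sum_i\mathbb E(X-X^i)^2$.

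Since $P_x$ is an orthogonal projection,
$$\mu\big((f-P_xf)^2\big)=\min\big\{\mu((f-g)^2):g\text{ does not depend on }\sigma_x\big\}.\tag{1}$$
Let $\sigma^C$ be $\sigma$ with the spins in $C$ reversed. Put $\nabla_Cf(\sigma)=\frac12(f(\sigma)-f(\sigma^C))$ and $H_x=\sum_yJ_{xy}\sigma_y$. In zero field,
$$\mathcal E(f)=\sum_x\mu\big((\nabla_xf)^2/\cosh^2H_x\big).\tag{2}$$

**Lemma 5** (Peres; see [N]). In any external field, the spectral gap $\lambda$ has an increasing eigenfunction. In zero field it has an odd eigenfunction.

*Proof.* The semigroup $S_t$ preserves increasing functions, and these span all functions. Choose an increasing $g$ whose projection $f$ on the $\lambda$-eigenspace is nonzero. Then $f=\lim_{t\to\infty}e^{\lambda t}(S_tg-\mu(g))$ is increasing.

In zero field, $f(\sigma)-f(-\sigma)$ lies in the same eigenspace. It is nonzero at the all-plus configuration. ∎

**Lemma 6.** For every $x$, $T(J)\ge\prod_y\cosh J_{xy}\ge1$.

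*Proof.* Let $\nu$ be the Ising measure on $V\setminus\{x\}$. By (2),
$$\mathcal E(\sigma_x)=\frac{\nu(1/\cosh H_x)}{\nu(\cosh H_x)}\le\frac1{\nu(\cosh H_x)}.$$
Symmetry and FKG give $\nu(\cosh H_x)=\nu(e^{H_x})\ge\prod_y\cosh J_{xy}$. Finally, $\operatorname{Var}\sigma_x=1$. ∎

## 3. A unique heavy cluster slows every larger system

We prove Theorem 3(a). Fix $A$ and $s>\Delta$ with $\varphi_A(N_s\ne1)=u$. Call a cluster *heavy* if its weight is at least $s$. A singleton is never heavy.

We will construct a sample of $\varphi_A$ on the agreeing edges of a $J'$-configuration. The spin of its heavy cluster will give a test function.

### The coupling

Enumerate $E_A=\{e_1,\dots,e_m\}$. Take independent variables $\sigma\sim\mu_{J'}$, $B_i\sim\mathrm{Bernoulli}(p_{e_i})$ and $U_i\sim\mathrm{Uniform}(0,1)$. Set
$$\zeta_i=B_i\,\mathbf 1\{\sigma\text{ agrees at the ends of }e_i\}.$$

Represent $J'$ by a multigraph consisting of $E_A$, with couplings $J$, and extra edges carrying the remaining coupling. By (F1), $\zeta$ has the law of the restriction to $E_A$ of the random-cluster measure of this multigraph. Conditioning all extra edges to be closed gives $\varphi_A$.

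For $z\in\{0,1\}^m$, define
$$a_i(z)=\varphi_A(\omega_i=1\mid\omega_{<i}=z_{<i}),\qquad b_i(z)=\mathbb P(\zeta_i=1\mid\zeta_{<i}=z_{<i}).$$
By (F3), both are increasing in $z$, and $0<a_i\le b_i\le p_{e_i}<1$.

For $y\in[0,1]^m$, define $\xi=\Psi(y)$ recursively by $\xi_i=\mathbf 1\{y_i<a_i(\xi)\}$. By induction, $\Psi$ is decreasing. Put
$$Y_i(z)=\begin{cases}U_i\,b_i(z),&z_i=1,\\1,&z_i=0,\end{cases}\qquad\qquad\omega=\Psi(Y(\zeta)).$$
This is a form of the usual sequential monotone coupling. We have $\omega\le\zeta$, so $a_i(\omega)\le b_i(\zeta)$. Therefore
$$\mathbb P(\omega_i=1\mid\zeta_{<i},U_{<i})=b_i(\zeta)\cdot\frac{a_i(\omega)}{b_i(\zeta)}=a_i(\omega).\tag{3}$$
Thus $\omega\sim\varphi_A$, and $\sigma$ is constant on each cluster of $\omega$.

Let $X$ be the spin of the heavy cluster of $\omega$ if there is exactly one, and let $X=0$ otherwise. Then $\mathbb EX^2=1-u$. Spin-flip symmetry gives $\mathbb EX=0$.

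### No single vertex matters

Fix $v\in A$. Obtain $\zeta^v$ from $\zeta$ by closing all edges at $v$. Put $\omega^v=\Psi(Y(\zeta^v))$, and define $X^v$ from $(\sigma,\omega^v)$ as $X$ was defined from $(\sigma,\omega)$.

The configuration $\omega^v$ depends neither on $\sigma_v$ nor on the pairs $(B_i,U_i)$ with $v\in e_i$. The same is true of $X^v$, since $v$ is isolated in $\omega^v$ and $\{v\}$ is not heavy.

The configurations $\omega$ and $\omega^v$ may differ far from $v$, and they need not be ordered. However, they have a useful common lower bound. Obtain $Y^0$ from $Y(\zeta)$ by setting the entries of the edges at $v$ equal to $1$, and put $\omega^0=\Psi(Y^0)$. Clearly $Y^0\ge Y(\zeta)$. Also $Y^0\ge Y(\zeta^v)$, because $b_i(\zeta)\ge b_i(\zeta^v)$. Hence
$$\omega^0\le\omega\qquad\text{and}\qquad\omega^0\le\omega^v.\tag{4}$$

The laws of $\omega^v$ and $\omega^0$ are both at most $e^{2\Delta}\varphi_A$:

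* The event that $B_i=0$ for all $e_i\ni v$ has probability at least $e^{-2\Delta}$. It is independent of $\omega^v$, and on it $\omega=\omega^v$.
* The computation (3) applies to $\omega^0$ at every edge not containing $v$. So for $\xi$ in which $v$ is isolated,
$$\varphi_A(\xi)=\mathbb P(\omega^0=\xi)\prod_{e_i\ni v}(1-a_i(\xi))\ge e^{-2\Delta}\,\mathbb P(\omega^0=\xi).$$

Except with probability $3e^{2\Delta}u$, each of $\omega,\omega^v,\omega^0$ therefore has exactly one heavy cluster. In that case, (4) shows that the heavy cluster of $\omega^0$ is contained in the other two, so $X=X^v$. Consequently
$$\sum_{v\in A}\mathbb E(X-X^v)^2\le\delta:=12ne^{2\Delta}u.\tag{5}$$

### The test function

Let $g=\mathbb E[X\mid\sigma]$, which depends only on the spins in $A$. Since $\mathbb E[X^v\mid\sigma]$ does not depend on $\sigma_v$, (1), Jensen's inequality and (5) give $\mathcal E_{J'}(g)\le\delta$.

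Assign each edge to one of its endpoints, and group the variables $(B_i,U_i)$ accordingly. Efron–Stein, applied conditionally on $\sigma$, gives $\mathbb E\operatorname{Var}(X\mid\sigma)\le\delta$. Therefore
$$1-u=\operatorname{Var}g+\mathbb E\operatorname{Var}(X\mid\sigma)\le(T(J')+1)\,\delta.$$
Since $T(J')\ge1$, this yields $1\le25ne^{2\Delta}u\,T(J')$. ∎

## 4. Fast relaxation when there is no such cluster

We prove Theorem 3(b).

### 4.1 The random-cluster Poincaré inequality

Put $t_e=\tanh J_e$ and
$$\mathcal D_A(F)=\sum_{e\in E_A}\sum_{\omega\not\ni e}t_e\,\varphi_A(\omega)\big(F(\omega\cup e)-F(\omega)\big)^2.$$
Since $p_e/(1-p_e)=2t_e/(1-t_e)$, we have, for $e\notin\omega$,
$$t_e\varphi_A(\omega)\le\min\{\varphi_A(\omega),\varphi_A(\omega\cup e)\}.\tag{6}$$

The next lemma is essentially the theorem of Guo and Jerrum [GJ]; see [FGZ] for sharper mixing bounds. We include a proof because we need uniformity in the couplings. It uses the coupling of Grimmett and Janson [GrJ] and the paths of Jerrum and Sinclair [JS].

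**Lemma 7.** $\operatorname{Var}_{\varphi_A}F\le n^4\,\mathcal D_A(F)$.

*Proof.* For $\gamma\subseteq E_A$, let $\partial\gamma$ be its set of odd-degree vertices. Put $t^\gamma=\prod_{e\in\gamma}t_e$ and $Z=\sum_{\partial\gamma=\emptyset}t^\gamma$. Let $B$ contain each edge $e$ independently with probability $t_e$. For $S\subseteq A$,
$$\sum_{\partial\gamma=S}t^\gamma\,\mathbb P(\gamma\cup B=\omega)=\#\{\gamma\subseteq\omega:\partial\gamma=S\}\prod_{e\in\omega}t_e\prod_{e\notin\omega}(1-t_e).$$
The count is either $0$ or $2^{|\omega|-|A|+\mathrm{cl}(\omega)}$, and it is the latter when $S=\emptyset$. For $S=\emptyset$ the right side is thus proportional to $\varphi_A(\omega)$, and it sums to $Z$. Hence
$$\sum_{\partial\gamma=S}t^\gamma\,\mathbb P(\gamma\cup B=\omega)\le Z\varphi_A(\omega),\quad\text{with equality for }S=\emptyset.\tag{7}$$
Summing over $\omega$ gives $\sum_{\partial\gamma=S}t^\gamma\le Z$.

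Let $\eta,\eta'$ be independent even subgraphs with law $t^\gamma/Z$, independent of $B$. By (7), $\eta\cup B\sim\varphi_A$. Efron–Stein, applied to $\eta$ and the coordinates of $B$, gives
$$\operatorname{Var}F\le\mathcal D_A(F)+\tfrac12\,\mathbb E\big(F(\eta\cup B)-F(\eta'\cup B)\big)^2.\tag{8}$$

For each even subgraph $H$, fix an ordering of its edges along Euler tours of its components. Pass from $\eta$ to $\eta'$ by toggling the edges of $H=\eta\triangle\eta'$ in this order. There are at most $n^2/2$ steps. Each step joins two sets $\gamma$ and $\gamma\cup e$, where $e\notin\gamma$ and $|\partial\gamma|\le2$.

For such a step put $\gamma'=(\gamma\triangle H)\setminus\{e\}$. Then $t^\eta t^{\eta'}=t_e\,t^\gamma t^{\gamma'}$, and $\partial\gamma'$ is determined by $(\gamma,e)$. The triple $(\gamma,e,\gamma')$ determines $H$ and its ordering. It therefore determines $\eta$ except at $e$, and evenness determines that last edge.

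Apply Cauchy–Schwarz along the path and sum over $\gamma'$. The last term of (8) is at most
$$\frac{n^2}4\sum_et_e\sum_{|\partial\gamma|\le2}\frac{t^\gamma}Z\,\mathbb E\big(F(\gamma\cup B\cup e)-F(\gamma\cup B)\big)^2.$$
There are at most $n^2$ possible sets $\partial\gamma$. By (7), this expression is at most $\frac14n^4\mathcal D_A(F)$. ∎

### 4.2 Dominant clusters

Call a cluster $L$ *dominant* if $w(L)>\Delta$ and $w(L)>2w(C)$ for every other cluster $C$. There is at most one dominant cluster. Let $q_A$ be the $\varphi_A$-probability that there is none.

**Lemma 8.** For every $A\subseteq V$, $q_A\ge u^2/(2n^7)$.

*Proof.* Let $\ell$ be the largest cluster weight, with $\ell=0$ on the empty vertex set. Let $s$ be the smallest number such that $\varphi_A(\ell\le s)\ge u/2$. If $s\le\Delta$, then $q_A\ge u/2$ and we are done.

Suppose $s>\Delta$. By minimality, $\varphi_A(N_s=0)<u/2$. The definition of $u$ then gives
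$$\varphi_A(N_s\ge2)\ge u/2.\tag{9}$$

Fix $C\subseteq A$ with $a:=w(C)\ge s$. By (F3), $\varphi_{A\setminus C}(\ell\le a)\ge u/2$. Adding an edge at most doubles $\ell$. So Lemma 7 for $\mathbf 1\{\ell>a\}$, together with (6), gives
$$\frac u2\,\varphi_{A\setminus C}(\ell>a)\le n^4\cdot\frac{n^2}2\,\varphi_{A\setminus C}(a<\ell\le2a).$$
Including the event $\ell=a$, we obtain
$$\varphi_{A\setminus C}(\ell\ge a)\le\frac{n^6}u\,\varphi_{A\setminus C}(a\le\ell\le2a).\tag{10}$$

Multiply (10) by $\varphi_A(C\text{ is a cluster})$, sum over all $C$ with $w(C)\ge s$, and use (F2). The left side is at least $\varphi_A(N_s\ge2)$.

If $C$ is a cluster and the heaviest other cluster has weight in $[w(C),2w(C)]$, then no cluster is dominant. There are at most $n$ clusters, so the right side is at most $n^7q_A/u$. Now apply (9). ∎

Next we show that the effect of flipping the dominant cluster is controlled by flips of the other clusters.

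**Lemma 9.** Let $M=5n^{13}/u^2$. For every $A\subseteq V$ and $f:\{\pm1\}^A\to\mathbb R$,
$$\mathbf E_A\sum_{C}(\nabla_Cf)^2\le M\,\mathbf E_A\sum_{C\text{ not dominant}}(\nabla_Cf)^2,$$
where the sums run over the clusters of $\omega$.

*Proof.* Put
$$R(\omega)=\sum_{C\text{ not dominant}}\mathbf E_A\big[(\nabla_Cf)^2\mid\omega\big].$$
Given $\omega$, expand $f$ in the Fourier–Walsh basis of the independent cluster signs, and write
$$f=\bar f(\omega)+F(\omega)\,\sigma_L+r_\omega(\sigma).\tag{11}$$
Here $\sigma_L$ is the sign of the dominant cluster, and $r_\omega$ collects all monomials that involve a nondominant cluster. If there is no dominant cluster, the middle term is absent and we set $F(\omega)=0$. By Parseval's identity,
$$\mathbf E_A[r_\omega^2\mid\omega]\le R(\omega),\qquad\sum_C\mathbf E_A\big[(\nabla_Cf)^2\mid\omega\big]\le F(\omega)^2+2R(\omega).\tag{12}$$

We claim that, for $\omega'=\omega\cup e$,
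$$(F(\omega)-F(\omega'))^2\le4R(\omega)+2R(\omega').\tag{13}$$
This is trivial if neither configuration has a dominant cluster.

If both have one, say $L$ and $L'$, then $L\subseteq L'$. Otherwise $L'$ would be a union of at most two nondominant clusters of $\omega$, so $w(L')<w(L)$. Then $L'$ would be lighter than the $\omega'$-cluster containing $L$, which is impossible.

So whenever at least one dominant cluster exists, we can unambiguously call its sign $\chi$. Given $\omega'$, this sign is uniform. Subtracting the two versions of (11) gives, on configurations compatible with $\omega'$,
$$(F(\omega)-F(\omega'))\,\chi+\text{constant}=r_{\omega'}-r_\omega.$$
The law of $\sigma$ given $\omega'$ is its law given $\omega$, conditioned on an event of probability at least $1/2$. Thus $r_\omega^2$ has mean at most $2R(\omega)$ under this law. Taking second moments proves (13).

By (6) and (13), $\mathcal D_A(F)\le4|E_A|\,\varphi_A(R)\le2n^2\varphi_A(R)$. Since $F$ vanishes on an event of probability $q_A$, Cauchy–Schwarz gives $\operatorname{Var}F\ge q_A\,\varphi_A(F^2)$. Lemmas 7 and 8 now give
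$$\varphi_A(F^2)\le\frac{2n^6}{q_A}\,\varphi_A(R)\le\frac{4n^{13}}{u^2}\,\varphi_A(R).$$
Together with (12), this proves the lemma. ∎

### 4.3 Light clusters

From now on, let $f$ be an odd eigenfunction for the spectral gap of $J$. Fix $\kappa\ge\log(n/u)+\Delta$. For nonempty $C\subseteq V$, put
$$\alpha(C)=\mathbf E_V\big[(\nabla_Cf)^2;\ C\text{ is a cluster}\big],\qquad\Lambda=\sum_{w(C)\le\kappa}\alpha(C).$$
Because $f$ is odd, $\mathbf E_V[f\mid\omega]=0$. Efron–Stein for the cluster signs gives
$$\operatorname{Var}f\le\sum_C\alpha(C).\tag{14}$$

**Lemma 10.** $\Lambda\le ne^{6\kappa}\,\mathcal E(f)$.

*Proof.* Let $w(C)\le\kappa$. Let $\pi(C)$ be the probability that $C$ is a cluster of independent percolation with parameters $p_e$. In that percolation, all edges leaving $C$ are closed with probability at least $e^{-2\kappa}$. So the edges inside $C$ connect it with probability at most $e^{2\kappa}\pi(C)$. By (F1),
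$$\mathbf P_V(C\text{ is a cluster}\mid\sigma)\le e^{2\kappa}\pi(C).$$

Also $\mu(\sigma)\le e^{2\kappa}\mu(\sigma^{C'})$ for every $C'\subseteq C$. Flip the vertices of $C$ one at a time and apply Cauchy–Schwarz to get
$$\alpha(C)\le ne^{4\kappa}\,\pi(C)\sum_{x\in C}\mu\big((\nabla_xf)^2\big).$$
Sum over $C$, using $\sum_{C\ni x}\pi(C)=1$. Then apply (2) with $\cosh^2H_x\le e^{2\kappa}$. ∎

### 4.4 Removing clusters at random

Fix $\rho>0$. Independently of $(\sigma,\omega)\sim\mathbf P_V$, mark each vertex $x$ independently with probability $1-e^{-\rho d_x}$. A cluster $C$ has no mark with probability $e^{-\rho w(C)}$, independently of the other clusters. Let $A$ be the union of the unmarked clusters.

The event $\{A=A_0\}$ says that $A_0$ has no mark, that no open edge leaves $A_0$, and that every cluster outside $A_0$ has a mark. It does not involve the configuration inside $A_0$. Condition on the marks, on $A$, and on the configuration outside $A$. By (F2), the configuration inside $A$ then has law $\mathbf P_A$.

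Apply Lemma 9 to $f$ with the outside spins fixed, and average. The left side becomes $\sum_Ce^{-\rho w(C)}\alpha(C)$.

On the right side, clusters of weight at most $\kappa$ contribute at most $M\Lambda$. A cluster $C$ with $w(C)>\kappa\ge\Delta$ contributes only if it is unmarked and some other cluster of weight at least $w(C)/2$ is also unmarked. Given $(\sigma,\omega)$, this has probability at most $ne^{-3\rho w(C)/2}$. Therefore
$$\sum_Ce^{-\rho w(C)}\alpha(C)\le M\Lambda+Mn\sum_{w(C)>\kappa}e^{-3\rho w(C)/2}\alpha(C).\tag{15}$$

Choose $\theta>0$ so that $(5/4)^\theta=2Mn$, and put
$$S=\sum_C(w(C)+\kappa)^{-\theta}\alpha(C).$$
Multiply (15) by $\rho^{\theta-1}e^{-\rho\kappa}/\Gamma(\theta)$ and integrate over $\rho>0$. This gives
$$S\le M\kappa^{-\theta}\Lambda+Mn\sum_{w(C)>\kappa}\big(\tfrac32w(C)+\kappa\big)^{-\theta}\alpha(C).$$
For $w>\kappa$ we have $\frac32w+\kappa\ge\frac54(w+\kappa)$. So the last term is at most $S/2$, and $S\le2M\kappa^{-\theta}\Lambda$.

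By (14) and Lemma 10,
$$T(J)=\frac{\operatorname{Var}f}{\mathcal E(f)}\le\frac{(W+\kappa)^\theta S}{\mathcal E(f)}\le2Mn\,e^{6\kappa}\,(1+W/\kappa)^\theta.$$
Finally, $\log(2Mn)=\log(10n^{14}/u^2)\le18\kappa$, so $\theta\le18\kappa/\log(5/4)$. Taking logarithms proves Theorem 3(b). ∎

## 5. Proofs of Theorem 1 and Corollary 2

By Theorem 3(a), and since $25\le n^5$ and $T(J')\ge1$,
$$\log(n/u)+\Delta\le\log\big(25n^2T(J')\big)+3\Delta\le7k.$$
Apply Theorem 3(b) with $\kappa=7k$. This gives the first inequality of Theorem 1. The second follows from $W\le n\Delta\le nk$.

For Corollary 2, apply Lemma 6 to $(G',\beta')$ at a vertex of maximal degree in $G$. This gives
$$\Delta\le\frac{\beta}{\log\cosh\beta}\,\log T(G',\beta').$$
Hence $k_0\le k\le(1+\beta/\log\cosh\beta)\,k_0$. Since $W=2\beta m$ and $m\le n^2$, the corollary follows from Theorem 1. ∎

To deduce the statement about exponentially slow mixing, suppose $m\le an$ and $\log T(G,\beta)\ge\gamma n$. Then $x=k_0/n$ satisfies $c_\beta\,x\log(2+a/x)\ge\gamma$. The left side tends to $0$ as $x\to0$, so $x$ is bounded below in terms of $a,\beta,\gamma$ alone.

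## 6. Proof of Theorem 4

### (a) Bridges

Suppose that, once the edge $ab$ is removed, no path of positive couplings joins $a$ to $b$. Let $\nu$ be the Ising measure with $J_{ab}=0$. For $\tau=\tanh J_{ab}$, the Ising measure is proportional to $(1+\tau\sigma_a\sigma_b)\nu$.

Fix $\tau'\in[0,1)$, and let $\lambda$ be the spectral gap at $\tau'$. For odd $f$, and functions $g_x$ not depending on $\sigma_x$, define
$$Q_\tau(f,g)=\nu\Big[(1+\tau\sigma_a\sigma_b)\Big(\sum_x(f-g_x)^2-\lambda f^2\Big)\Big].$$
By (1), $Q_{\tau'}\ge0$ for all such $(f,g)$.

Now reverse all spins on the side of the bridge containing $b$. This preserves $\nu$ and the class of admissible pairs $(f,g)$, and it reverses $\sigma_a\sigma_b$. So $Q_{-\tau'}\ge0$ as well.

Since $Q_\tau$ is affine in $\tau$, we get $Q_\tau\ge0$ for $0\le\tau\le\tau'$. By (1) and Lemma 5, the gap at $\tau$ is at least $\lambda$. ∎

### (b) Worst-case fields

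We use a decomposition that preserves the mean of the test function, an idea familiar from localization arguments such as [EKZ].

Let $J'$ be obtained by increasing $J_{ab}$ by $\delta>0$. Fix $h$ and write $\mu=\mu_{J,h}$. By Lemma 5, it suffices to show $\operatorname{Var}_\mu f\le T^*(J')\,\mathcal E_\mu(f)$ for increasing $f$.

By adding $\varepsilon(\sigma_a+\sigma_b)$, centering, and using FKG, we may assume that $\mu(f)=0$ and that $f$ has positive covariance with both $\sigma_a$ and $\sigma_b$. The general case follows by letting $\varepsilon\to0$.

Put $c_{ij}=\mu(f;\ \sigma_a=i,\sigma_b=j)$. Then
$$c_{++}+c_{+-}>0>c_{+-}+c_{--}.$$
Define $R(\sigma_a,\sigma_b)$ as follows, with all unspecified values equal to zero.

* Set $R(+,-)=1$.
* If $c_{+-}\ge0$, set $R(-,-)=-c_{+-}/c_{--}$.
* If $c_{+-}<0$, set $R(+,+)=-c_{+-}/c_{++}$.

The specified diagonal value, call it $z$, lies in $[0,1)$. Moreover $\mu(Rf)=0$.

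The $2\times2$ table $1-rR$ has cross-ratio $(1-rz)/(1-r)$, which runs from $1$ to $\infty$ as $r$ runs over $[0,1)$. Choose $r$ so that it equals $e^{4\delta}$. Then $(1-rR)\mu$ is proportional to $\mu_{J',h'}$ for some $h'$.

The measure $rR\mu$ fixes at least one of $\sigma_a,\sigma_b$, so on its support the extra coupling acts only as a field. After normalization, it is therefore a limit of measures $\mu_{J',h''}$.

Both measures give $f$ mean zero. By (1), and by passing to the limit for the second measure, each of them satisfies
$$\nu(f^2)\le T^*(J')\sum_x\nu\big((f-P_xf)^2\big),$$
where $P_x$ is conditional expectation under $\mu$. The two measures sum to $\mu$, so adding the two inequalities completes the proof. ∎

### (c) A counterexample in total variation

Take $\beta=4$ on the vertices $1,\dots,6$. We compare the matching $\{12,34,56\}$ with the path obtained by adding the edges $23$ and $45$. First consider discrete time, where each step updates a uniformly random vertex.

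**The matching.** Started from all minus, the chain has at least three minuses after three steps. Started from all plus, reaching three minuses requires breaking two aligned pairs, which has probability at most $e^{-4\beta}$. Thus
$$1-\bar d_{\rm matching}(3)\le e^{-4\beta}.$$

**The path.** The twelve configurations with at most one sign change form a cycle $\xi_0,\dots,\xi_{11}$ in the hypercube, with $\xi_{i+6}=-\xi_i$. For any $\sigma$, the Hamming distances to $\xi_i$ and $\xi_{i+6}$ sum to $6$. Consecutive distances differ by one, so for some $i$ both equal $3$. Hence at least seven of the $\xi_i$ are within distance $3$ of $\sigma$. It follows that any two starting configurations are both within distance $3$ of some common $\xi=\xi_i$.

This $\xi$ has at most two constant blocks, and each contains an endpoint of the path. If $\sigma$ is within distance $3$ of $\xi$, then at most one block is entirely wrong in $\sigma$. The chain can move from $\sigma$ to $\xi$ as follows.

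1. If a block is entirely wrong, correct its path endpoint. Once that vertex is selected, this has probability at least $e^{-2\beta}/2$.
2. Correct each remaining wrong vertex when it has a correct neighbour in its own block. Once the vertex is selected, this has probability at least $1/2$.
3. In any spare step, select a vertex that agrees with a neighbour. It stays unchanged with probability at least $1/2$.

Each selection has probability $1/6$. Therefore $P^3(\sigma,\xi)\ge12^{-3}e^{-2\beta}$, and
$$1-\bar d_{\rm path}(3)\ge12^{-3}e^{-2\beta}.$$
Since $e^8>12^3$, we conclude that $\bar d_{\rm path}(3)<\bar d_{\rm matching}(3)$.

**Continuous time.** Let $N\sim\mathrm{Poisson}(6t)$ be the number of updates. The same arguments give
$$1-\bar d_{\rm path}(t)\ge12^{-3}e^{-2\beta}\,\mathbb P(N=3),$$
$$1-\bar d_{\rm matching}(t)\le e^{-4\beta}\,\mathbb P(N=3)+2\,\mathbb P(N\ge4).$$
So $\bar d_{\rm path}(t)<\bar d_{\rm matching}(t)$ for all sufficiently small $t>0$. ∎
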